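\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\New}{New}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ER}{\exists\R}
\newcommand{\AR}{\forall\R}
\newcommand{\AER}{\forall\exists\R}

\title{The complexity of amoeba membership and comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
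Deciding whether a point lies in the amoeba of a Laurent polynomial is known to be NP-hard and to be possible in polynomial space.

We determine the exact complexity of this problem: it is complete for the existential theory of the reals, already for a bilinear form plus a constant. For a class of polynomials whose amoebas have at most one bounded complement component, we show that the existence of this component is $\AR$-complete and that its inradius can be doubly exponentially small. Stability on the polydisc and upper bounds on the complex structured singular value are $\AR$-complete as well.

Finally, we prove that containment and equality of two amoebas are complete for the second level $\AER$ of the real polynomial hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\C[z_1^{\pm1},\ldots,z_n^{\pm1}]$ be a non-zero Laurent polynomial. Following Gelfand, Kapranov and Zelevinsky \cite{GKZ}, its \emph{amoeba} is the set
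\[
\cA(f)=\{\Log|z| : z\in(\C^*)^n,\ f(z)=0\},\qquad \Log|z|=(\log|z_1|,\ldots,\log|z_n|).
\]
The \emph{membership problem} asks whether a given point belongs to $\cA(f)$, that is, whether $f$ has a zero with prescribed absolute values. This question arises in the study of Laurent expansions of rational functions \cite{FPT}, of expansive algebraic $\Z^n$-actions \cite{Schmidt}, and of the stability of multidimensional linear systems \cite{TO}.

For linear polynomials, membership is decided by triangle inequalities \cite{FPT}. For general $f$, algorithms were studied by Theobald \cite{Th}, and non-membership can be certified by lopsidedness \cite{Pur} or by sums of squares \cite{TdWsos}. Avenda\~no, Kogan, Nisse and Rojas \cite{AKNR} showed that the problem is NP-hard and lies in PSPACE. To our knowledge, its exact complexity has not been determined, and the same holds for the existence of complement components and for the comparison of two amoebas.

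We classify such problems in terms of the theory of the reals. The classes $\ER$, $\AR$ and $\AER$ are recalled in Section~\ref{SecPrelim}, together with the facts on amoebas that we need.

In Section~\ref{SecMember} we prove that membership is $\ER$-complete, even for polynomials
\begin{equation}\label{EqBilinear}
f=c-\sum_{i,j=1}^N B_{ij}\,x_iy_j,\qquad c\in\Z_{>0},\ B_{ij}\in\Z
\end{equation}
(Theorem~\ref{ThmMember}). So degree two is already as hard as solving arbitrary real polynomial systems. The reduction passes through linear equations in unknowns of absolute value one. These are closely related to planar linkages, whose realizability is $\ER$-complete by work of Schaefer \cite{Sch}. Our basic gadget is Kempe's contraparallelogram \cite{Kem,KM}. We give a direct treatment since we need an error bound for it.

Section~\ref{SecHole} deals with centrally symmetric polynomials whose amoebas have at most one bounded complement component. Deciding whether it exists is $\AR$-complete (Theorem~\ref{ThmHole}). It can have inradius $2^{-2^{\Omega(n)}}$ although all coefficients are integers of size $O(n)$ (Theorem~\ref{ThmThin}).

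In Section~\ref{SecStable} we consider zeros in the polydisc. Toker and \"Ozbay \cite{TO} proved NP-hardness for multidimensional stability and for Doyle's structured singular value \cite{Doy} with purely complex uncertainties. Theorem~\ref{ThmStable} and Corollary~\ref{CorMu} sharpen this to $\AR$-completeness, for the strict as well as the non-strict versions.

In Section~\ref{SecCompare} we show that deciding $\cA(f)\subseteq\cA(g)$ is $\AER$-complete, even if $f$ is linear and $g$ has bounded degree (Theorem~\ref{ThmCompare}). Equality of amoebas is $\AER$-complete, too (Corollary~\ref{CorEqual}). An earlier geometric problem at this level is the Hausdorff distance of semialgebraic sets \cite{JKM,SS24}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Amoebas}
The following facts can be found in \cite{FPT,GKZ}. The components of $\R^n\setminus\cA(f)$ are open and convex. The \emph{order} of a point $w\notin\cA(f)$ is the mean value of $(z_1\partial_1f,\ldots,z_n\partial_nf)/f$ over the \emph{fiber} $\{z:\Log|z|=w\}$. It is a lattice point of the Newton polytope $\New(f)$, and two points have the same order exactly if they lie in the same component. We write $E_\alpha(f)$ for the set of points of order $\alpha$. A component is bounded if and only if its order is an interior point of $\New(f)$. The amoeba is \emph{solid} if only vertices of $\New(f)$ occur as orders.

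Let $\T$ be the unit circle, so that $\T^n$ is the fiber over the origin. Let $M_f(w)$ be the maximum of $|f|$ on the fiber over $w$. By the three circles theorem, $\log M_f$ is convex. We abbreviate $z^{-1}=(z_1^{-1},\ldots,z_n^{-1})$.

In the presence of a symmetry, convexity allows us to look at a single fiber. Arguments of this kind are due to Passare and Rullg{\aa}rd \cite[Proposition~2]{PR} and to Theobald and de Wolff \cite[Theorem~6.1]{TdW}.

\begin{lem}\label{LemCenter}
\begin{enumerate}
\item[(a)] Let $f(z^{-1})=f(z)$. Then $E_0(f)\neq\emptyset$ if and only if $f$ has no zero on $\T^n$. In this case the inradius of $E_0(f)$ is the distance from the origin to $\cA(f)$.
\item[(b)] Let $p(z,y^{-1})=p(z,y)$. Then $M_p(w,v)\ge M_p(w,0)$ for all $w,v$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $w\mapsto -w$ preserves $\cA(f)$ and sends $E_\alpha(f)$ to $E_{-\alpha}(f)$. Hence, if $0\notin\cA(f)$, then the origin has order $0$. Conversely, if $E_0(f)$ contains a ball around $w$, then it contains the ball of the same radius around $-w$, and by convexity the one around $0$.

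(b) The function $v\mapsto\log M_p(w,v)$ is even and convex.
\end{proof}

\subsection{The theory of the reals}
A decision problem is in $\ER$ if it has a polynomial-time many-one reduction to the truth of sentences $\exists x\in\R^n:\varphi(x)$. Here $\varphi$ is a Boolean combination of polynomial equations and inequalities with integer coefficients. The classes $\AR$ and $\AER$ are defined in the same way by the prefixes $\forall x$ and $\forall x\,\exists y$. In particular, $\AR$ consists of the complements of the problems in $\ER$. One has $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$; see \cite{SS17,SS24}.

Input polynomials are lists of monomials with Gaussian rational coefficients, and all numbers are written in binary. By introducing variables for the intermediate results of repeated squaring, the condition $f(z)=0$ becomes an existential formula of polynomial length. Our hardness results only use integer coefficients and monomials $z^\alpha$ of \emph{bounded degree}, meaning that $\sum_j|\alpha_j|$ is at most an absolute constant.

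We start from two known complete problems.

\begin{prop}\label{PropComplete}
\begin{enumerate}
\item[(a)] \textup{(Abrahamsen, Adamaszek, Miltzow \cite{AAM})} It is $\ER$-complete to decide whether a system of equations of the forms $X_i=1$, $X_i+X_j=X_k$ and $X_iX_j=1$ has a solution with all variables in $[1/2,2]$.
\item[(b)] \textup{(Schaefer, \v{S}tefankovi\v{c} \cite{SS24})} There is a constant $d$ such that it is $\AER$-complete to decide sentences
\begin{equation}\label{EqSentence}
\forall x\in[0,1]^n\ \ \exists u\in[0,1]^k:\quad F(x,u)=0,
\end{equation}
where $F$ is an integer polynomial of degree at most $d$.
\end{enumerate}
\end{prop}

\subsection{Hermitian forms on the torus}
For a real symmetric $N\times N$ matrix $H$ set
\[
\lambda(H)=\min_{z\in\T^N}\bar z^{\,t}Hz .
\]
This is the minimum of a quadratic polynomial in $2N$ real variables on a compact connected set given by $N$ quadratic equations. The bound of Jeronimo, Perrucci and Tsigaridas \cite{JPT} for such minima yields the following.

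\begin{prop}\label{PropGap}
There is an absolute constant $\gamma$ with the following property. If the entries of $H$ are integers of absolute value at most $b$, where $b\ge2$, then $\lambda(H)=0$ or $|\lambda(H)|\ge b^{-2^{\gamma N}}$.
\end{prop}

\section{Linear equations on the torus and the membership problem}\label{SecMember}

We consider homogeneous linear systems $Lz=0$ with integer coefficients and unknowns in $\T$. A point $z\in\T^N$ is an \emph{$\eta$-solution} if all entries of $Lz$ have absolute value at most $\eta$. The constants in $O(\eta)$ are absolute.

Our first aim is to express the relation $e=c^2/b$ linearly. Let $\cR(b,c,e)$ denote the system
\begin{equation}\label{EqGadget}
\begin{aligned}
a+2b&=c+2d, &\qquad 5(a+c)&=4(u+v),\\
d+2c&=e+2g, & 5(d+e)&=4(u'+v'),
\end{aligned}
\end{equation}
where $a,d,g,u,v,u',v'$ are new unknowns for each copy of the system. The equations on the left describe two four-bar linkages. Those on the right prevent them from being parallelograms.

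\begin{lem}\label{LemGadget}
\begin{enumerate}
\item[(a)] If $b,c\in\T$ satisfy $|\RE(c/b)|\le 1/4$ and $e=c^2/b$, then $(b,c,e)$ extends to a solution of $\cR(b,c,e)$ on the torus.
\item[(b)] Every $\eta$-solution of $\cR(b,c,e)$ satisfies $e=c^2/b+O(\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $\omega=c/b$ and $\zeta=(2-\omega)/(2\omega-1)$. Then $\zeta\in\T$ and $\zeta+2=\omega(1+2\zeta)$. Hence $a=b\zeta$, $d=c\zeta$ and $g=e\zeta$ solve the equations on the left. Moreover,
\[
|a-c|=|d-e|=|\zeta-\omega|=\frac{4|\IM\omega|}{|2\omega-1|}\ge\frac{\sqrt{15}}{3}>\frac65 .
\]
By the parallelogram law, $|a+c|$ and $|d+e|$ are smaller than $8/5$. Every complex number of absolute value at most $2$ is a sum of two elements of $\T$, so the equations on the right can be solved as well.

(b) The claim is trivial for $\eta>1/2$. For $\eta\le1/2$ we have $|a+c|\le 17/10$ and thus $|a-c|\ge1$. The first equation reads $a-c=2(d-b)+O(\eta)$. Taking complex conjugates gives
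\[
\frac{a-c}{ac}=\frac{2(d-b)}{bd}+O(\eta)=\frac{a-c}{bd}+O(\eta),
\]
and therefore $ac=bd+O(\eta)$. It follows that
\[
c(b+2a)=b(c+2d)+O(\eta)=b(a+2b)+O(\eta).
\]
Since $|b+2a|\ge1$, this means $c/b=\Phi(a/b)+O(\eta)$, where $\Phi(\zeta)=(\zeta+2)/(1+2\zeta)$. In the same way, the second line of \eqref{EqGadget} yields $e/c=\Phi(d/c)+O(\eta)$. Now $d/c=a/b+O(\eta)$, and $\Phi$ is Lipschitz on $\T$. Hence $e/c=c/b+O(\eta)$.
\end{proof}

Next we encode a real number together with its square. A \emph{block} consists of unknowns $s,s',t,t'$ and the equations
\begin{equation}\label{EqBlock}
\cR(s,z_0,s'),\qquad \cR(z_0,s,t),\qquad \cR(z_0,s',t'),\qquad 4(s+s')=u+v ,
\end{equation}
with new unknowns $u,v$. The unknown $z_0$ is shared by all blocks. As the equations are homogeneous, we always normalize $z_0=1$.

\begin{lem}\label{LemBlock}
For each $x\in[-1/4,1/4]$, the system \eqref{EqBlock} has a solution on the torus with $\RE s=x$. Conversely, every $\eta$-solution satisfies, with $x=\RE s$,
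\[
s+s'=2x+O(\eta),\qquad t+t'+2z_0=4x^2+O(\eta),\qquad |x|\le\tfrac14+O(\eta).
\]
\end{lem}

\begin{proof}
For the first statement take $s'=\bar s$, $t=s^2$ and $t'=\bar s^2$, and use Lemma~\ref{LemGadget}(a) and $|4(s+s')|\le2$. For an $\eta$-solution, Lemma~\ref{LemGadget}(b) shows that these three identities hold up to $O(\eta)$. Since $s^2+\bar s^2+2=4x^2$, the first two estimates follow. The third one comes from the last equation in \eqref{EqBlock}.
\end{proof}

Suppose that we are given equations in $x_1,x_2,\ldots\in[-1/4,1/4]$ which are integer linear combinations of $1$, the $x_j$ and the $x_j^2$. Their \emph{linearization} consists of one block for each $x_j$, together with the equations obtained by multiplying by $4$ and substituting
\[
4\mapsto 4z_0,\qquad 4x_j\mapsto 2(s_j+s_j'),\qquad 4x_j^2\mapsto t_j+t_j'+2z_0 .
\]
By Lemma~\ref{LemBlock} with $\eta=0$, the map $z\mapsto(\RE s_j)_j$ sends the normalized solutions of the linearization on the torus onto the solutions of the given equations.

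\begin{prop}\label{PropKernel}
It is $\ER$-hard to decide whether $Lz=0$ has a solution in $\T^N$, even for integer matrices $L$ whose entries are bounded by an absolute constant.
\end{prop}

\begin{proof}
In a system as in Proposition~\ref{PropComplete}(a), substitute $X_j=5/4+3x_j$ with $x_j\in[-1/4,1/4]$. The equations $X_i=1$ and $X_i+X_j=X_k$ become $1+12x_i=0$ and $5+12(x_i+x_j-x_k)=0$. The equation $X_iX_j=1$ becomes $3+20(x_i+x_j)+48x_ix_j=0$. With a new variable $x_l\in[-1/4,1/4]$, it is equivalent to
\[
2x_l=x_i+x_j,\qquad 3+20(x_i+x_j)+24\,(4x_l^2-x_i^2-x_j^2)=0 .
\]
Now pass to the linearization.
\end{proof}

It remains to replace the linear system by a single polynomial. Let $H$ be a symmetric integer $N\times N$ matrix and $\kappa=1+\sum_{i,j}|H_{ij}|$. Define
\[
f_H(x,y)=\kappa N-x^t(\kappa I-H)y ,
\]
which is of the form \eqref{EqBilinear}.

\begin{lem}\label{LemBilinear}
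The polynomial $f_H$ has a zero in the closed unit polydisc if and only if $\lambda(H)\le0$, and in the open unit polydisc if and only if $\lambda(H)<0$. If $\lambda(H)=0$, then $f_H$ has a zero on $\T^{2N}$.
\end{lem}

\begin{proof}
The matrix $B=\kappa I-H$ is positive definite, so $|x^tBy|^2\le(\bar x^tBx)(\bar y^tBy)$. The convex function $\bar y^tBy$ attains its maximum over the closed polydisc on $\T^N$, and this maximum is $\rho=\kappa N-\lambda(H)>0$. Thus the maximum of $|x^tBy|$ over the closed polydisc is $\rho$, and the value $\rho$ is taken at a point $(\bar y,y)\in\T^{2N}$. By homogeneity, $x^tBy$ maps the closed polydisc onto the closed disc of radius $\rho$ and the open polydisc onto the open disc of radius $\rho$. Comparing $\rho$ with $\kappa N$ gives all three claims.
\end{proof}

This leads to the main theorem of the section.

\begin{thm}\label{ThmMember}
Given a Laurent polynomial $f$ and a positive rational vector $r$, deciding whether $\Log|r|\in\cA(f)$ is $\ER$-complete. This remains true if $r=(1,\ldots,1)$ and $f$ is of the form \eqref{EqBilinear}, with coefficients written in unary and without zeros in the open unit polydisc.
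\end{thm}

\begin{proof}
Membership means that there is a point $z$ with $f(z)=0$ and $|z_j|^2=r_j^2$ for all $j$, so the problem is in $\ER$.

Given $L$ as in Proposition~\ref{PropKernel}, put $H=L^tL$. Then $\lambda(H)=\min_{\T^N}\|Lz\|^2\ge0$, with equality exactly if $Lz=0$ is solvable on the torus. By Lemma~\ref{LemBilinear}, this happens if and only if $0\in\cA(f_H)$, and $f_H$ has no zero in the open polydisc. The absolute values of the coefficients of $f_H$ are polynomially bounded in the size of $L$.
\end{proof}

\section{Existence and size of a bounded complement component}\label{SecHole}

Let $\cS$ be the class of integer Laurent polynomials with full-dimensional Newton polytope which have the form
\begin{equation}\label{EqRoot}
f(z_1,\ldots,z_n)=c+\sum_{0\le i<j\le n}b_{ij}\Big(\frac{z_i}{z_j}+\frac{z_j}{z_i}\Big),\qquad z_0=1 .
\end{equation}

\begin{lem}\label{LemRoot}
For $f\in\cS$ the following are equivalent:
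\begin{enumerate}
\item[(a)] $\cA(f)$ has a bounded complement component,
\item[(b)] $\cA(f)$ is not solid,
\item[(c)] $E_0(f)\ne\emptyset$,
\item[(d)] $f$ has no zero on $\T^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $\Z^n$ with the vectors in $\Z^{n+1}$ of coordinate sum zero. The non-zero exponents of $f$ are among the vectors $e_i-e_j$. A lattice point in their convex hull has $\ell^1$-norm at most $2$, so it is zero or again of this form. The vectors $e_i-e_j$ lie on a sphere, and hence every non-zero lattice point of $\New(f)$ is a vertex. The origin is an interior point because $\New(f)$ is centrally symmetric and full-dimensional. So (a), (b) and (c) are equivalent, and Lemma~\ref{LemCenter}(a) gives the equivalence with (d).
\end{proof}

To a system $Lz=0$ in the unknowns $z_0,z_1,\ldots$ we attach a polynomial in $\cS$ as follows. For each $j\ge1$, add the equation
\begin{equation}\label{EqDummy}
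z_0+z_j=u_j+v_j
\end{equation}
with new unknowns $u_j,v_j$. This does not affect solvability on the torus. If $\ell_1,\ell_2,\ldots$ are the linear forms of the enlarged system, set $z_0=1$ and
\[
h_L(z)=\sum_k\ell_k(z)\,\ell_k(z^{-1}).
\]
This polynomial has the form \eqref{EqRoot} and equals $\sum_k|\ell_k(z)|^2$ on the torus. The monomials $u_j$, $v_j$ and $z_j/u_j$ occur with coefficient $-1$. Hence $\New(h_L)$ is full-dimensional and $h_L\in\cS$.

\begin{thm}\label{ThmHole}
For $f\in\cS$, deciding whether $\cA(f)$ has a bounded complement component, or equivalently a component of order $0$, is $\AR$-complete. Deciding whether $\cA(f)$ is solid is $\ER$-complete.
\end{thm}

\begin{proof}
Condition (d) of Lemma~\ref{LemRoot} is a universal sentence. For $f=h_L$ it holds exactly if $Lz=0$ has no solution on the torus. So both claims follow from Proposition~\ref{PropKernel}.
\end{proof}

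For arbitrary $f$ and $\alpha$, the theorem shows that deciding $E_\alpha(f)\neq\emptyset$ is $\AR$-hard. Without a symmetry one also has to locate the component, and we do not know whether this more general problem lies in $\AR$.

\begin{exa}\label{ExaChain}
Let $L_m$ be the linearization of the equations
\[
4x_0=1,\qquad x_{j+1}=x_j^2\quad(0\le j<m).
\]
It has $O(m)$ unknowns and $O(m)$ equations, each with a bounded number of terms and bounded coefficients. It is solvable on the torus, and every normalized solution satisfies $s_j+s_j'=2\xi_j$, where $\xi_j=4^{-2^j}$.
\end{exa}

\begin{thm}\label{ThmThin}
For every $m\ge1$ there is a polynomial in $\cS$ with $O(m)$ variables, $O(m)$ terms and coefficients of absolute value $O(m)$ whose amoeba has a bounded complement component of inradius at most $2\cdot4^{-2^m}$.
\end{thm}

\begin{proof}
Let $L$ consist of $L_m$ and the equation $s_m+s_m'=0$. This system has no solution on the torus, so $E_0(h_L)\neq\emptyset$. Choose a point of the torus which satisfies $L_m$ and all equations \eqref{EqDummy}. There, $h_L$ takes the value $4\xi_m^2$.

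Now multiply the coordinate $u_1$ by $e^\tau$, where $\tau>0$. Since $u_1$ occurs in only one linear form, the value of $h_L$ becomes
\[
4\xi_m^2+(1-e^\tau)(1-e^{-\tau})=4\xi_m^2-(2\cosh\tau-2).
\]
As $2\cosh\tau-2\ge\tau^2$, this vanishes for some $\tau\le2\xi_m$. Lemma~\ref{LemCenter}(a) finishes the proof.
\end{proof}

\section{Stability and the structured singular value}\label{SecStable}

The polynomials in Theorem~\ref{ThmMember} never vanish in the open polydisc. To treat that case, we lower $\lambda(L^tL)$ by an amount smaller than the gap in Proposition~\ref{PropGap}. Repeated squaring is a standard tool for passing to strict inequalities, see \cite{SS17}. Here the tiny number has to arise as the minimum of a Hermitian form, without side constraints. The error bounds of Lemma~\ref{LemBlock} make this possible; the calculation is in the Appendix.

\begin{lem}\label{LemTiny}
In time polynomial in $m$, one can construct a symmetric integer matrix $H_m$ with $-8\xi_m^2\le\lambda(H_m)\le-4\xi_m^2$.
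\end{lem}

\begin{thm}\label{ThmStable}
Each of the following properties of a polynomial $f$ is $\AR$-complete, even for $f$ of the form \eqref{EqBilinear}:
\begin{enumerate}
\item[(a)] $f$ has no zero in the closed unit polydisc,
\item[(b)] $f$ has no zero in the open unit polydisc.
\end{enumerate}
\end{thm}

\begin{proof}
Both properties are universal sentences. Let $L$ be as in Proposition~\ref{PropKernel}. By Lemma~\ref{LemBilinear}, the polynomial $f_{L^tL}$ satisfies (a) if and only if $Lz=0$ has no solution on the torus.

For (b), let $b\ge2$ bound the absolute values of the entries of $L^tL$. Choose $m$, polynomially bounded in the size of $L$, such that $8\xi_m^2<b^{-2^{\gamma N}}$. The block diagonal matrix $H=L^tL\oplus H_m$ satisfies
\[
\lambda(H)=\lambda(L^tL)+\lambda(H_m).
\]
If $Lz=0$ is solvable on the torus, this number is negative. Otherwise it is positive by Proposition~\ref{PropGap}. So Lemma~\ref{LemBilinear} gives the claim.
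\end{proof}

The \emph{structured singular value} of a square matrix $M$, with respect to independent complex scalar uncertainties, is
\[
\mu(M)=\big(\inf\{\|z\|_\infty:\det(I-M\diag(z))=0\}\big)^{-1},
\]
with $\mu(M)=0$ if the set is empty.

\begin{cor}\label{CorMu}
For rational matrices $M$, deciding $\mu(M)<1$ and deciding $\mu(M)\le1$ are both $\AR$-complete.
\end{cor}

\begin{proof}
The vanishing of a determinant is witnessed by a kernel vector, so both problems lie in $\AR$. For $f$ as in \eqref{EqBilinear}, let $J$ be the all-ones matrix and put
\[
M=\begin{pmatrix}0&B/c\\ J&0\end{pmatrix}.
\]
Then $\det(I-M\diag(x,y))=\det(I-Byx^t/c)=f(x,y)/c$. Now apply Theorem~\ref{ThmStable}.
\end{proof}

\section{Containment and equality of amoebas}\label{SecCompare}

We now encode a sentence \eqref{EqSentence}. Its universal variables will be absolute values, and its existential variables will be arguments.

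First we enlarge the cube to the simplex $\Delta=\{x\in\R^n_{\ge0}:\sum_ix_i\le n\}$. Put $m=2n+k$, and for $Y=(x',s,u)\in[0,1]^m$ define
\[
F_1(x,Y)=F(x',u)^2+\sum_{i=1}^n(x_i-x_i'-ns_i)^2+\sum_{i=1}^ns_i^2(1-x_i')^2 .
\]
For $x\in\Delta$, the two sums vanish exactly if $x_i'=\min(x_i,1)$ and $s_i=(x_i-x_i')/n$ for all $i$. Hence \eqref{EqSentence} is true if and only if the non-negative function
\[
\phi(x)=\min_{Y\in[0,1]^m}F_1(x,Y)
\]
vanishes on $\Delta$. As $\phi$ is continuous, it suffices to test the interior of $\Delta$.

We work with the variables $t,z_0,\ldots,z_n,y_0,\ldots,y_m$ and denote their logarithmic absolute values by $(\tau,w,v)$. In this section $z_0$ is not normalized. Let $\sigma(z)=z_0+\cdots+z_n$ and $D=\max(2d,4)$, and set
\[
R(z,y)=4^D\sigma(z)^2\,F_1\Big(\frac{nz_1}{\sigma(z)},\ldots,\frac{nz_n}{\sigma(z)},\ \frac{2+y_1+y_1^{-1}}4,\ldots,\frac{2+y_m+y_m^{-1}}4\Big).
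\]
Since $F_1$ is quadratic in $x$, we have $R=\sum_{i\le j}R_{ij}(y)z_iz_j$. The $R_{ij}$ are integer Laurent polynomials of degree at most $D$. They are invariant under $y\mapsto y^{-1}$ and real on the torus.

Let $K$ be $2^{D+2}$ times the sum of the absolute values of the coefficients of $R$. Then $|R_{ij}(y)|\le K/4$ whenever all $|y_l|$ lie in $[1/2,2]$. Define
\[
p(z,y)=\frac{y_0+y_0^{-1}}2\,\Big(\sigma(z)^2-\frac{R(z,y)}K\Big).
\]
For $w\in\R^{n+1}$ write $r=(e^{w_0},\ldots,e^{w_n})$ and $x(w)=n(r_1,\ldots,r_n)/\sigma(r)$. The points $x(w)$ fill the interior of $\Delta$.

\begin{lem}\label{LemP}
\begin{enumerate}
\item[(a)] $M_p(w,0)=\sigma(r)^2\,\big(1-4^D\phi(x(w))/K\big)$.
\item[(b)] If $|v_j|\le1/3$ for all $j$, then $|p|\le\sigma(r)^2/2$ at some point of the fiber over $(w,v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $y$ on the torus, all coefficients of the quadratic form $\sigma^2-R/K$ in $z$ are positive. So its absolute value on the fiber over $w$ is largest at $z=r$. The first factor of $p$ has maximal absolute value $1$, and $(2+y_j+y_j^{-1})/4$ ranges over $[0,1]$. Maximizing over $y$ gives the formula.

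(b) For $y_0=ie^{v_0}$, the first factor has absolute value $|\sinh v_0|\le2/5$. On the whole fiber, the second factor has absolute value at most $\sigma(r)^2+\frac14\sum_{i\le j}r_ir_j\le\frac54\sigma(r)^2$.
\end{proof}

We can now prove the main theorem of this section.

\begin{thm}\label{ThmCompare}
Deciding whether $\cA(f)\subseteq\cA(g)$ is $\AER$-complete. This remains true if $f=t-z_0-\cdots-z_n$ and $g$ is an integer Laurent polynomial of bounded degree in $t$, $z$ and further variables.
\end{thm}

\begin{proof}
The inclusion says that for every zero of $f$ there is a zero of $g$ with the same absolute values. So the problem lies in $\AER$.

For hardness, put $S(y)=\sum_{j=0}^m(y_j+y_j^{-1})$ and $C=2(m+1)+1/9$. Consider
\[
g_1=t^2-p(z,y),\qquad g_2=2t^2-\sigma(z)^2,\qquad g_3=t\,(2C-S(y))-\sigma(z)S(y).
\]
Let $g$ be the product $g_1g_2g_3$ with denominators cleared. It has bounded degree and can be computed in polynomial time. Its amoeba is the union of the three amoebas $\cA(g_i)$. We regard $f=t-\sigma(z)$ as a polynomial in all variables and claim that $\cA(f)\subseteq\cA(g)$ if and only if \eqref{EqSentence} is true.

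Suppose first that \eqref{EqSentence} is false, and choose $w$ with $\phi(x(w))>0$. The point $(\log\sigma(r),w,0)$ lies in $\cA(f)$. On its fiber we have $|t|=\sigma(r)\ge|\sigma(z)|$, so $g_2$ does not vanish there. By Lemma~\ref{LemP}(a) we have $|p|<|t|^2$, so $g_1$ does not vanish either. Finally, $S(y)$ is real with $|S(y)|<C$, so $|S(y)|<|2C-S(y)|$ and $g_3$ does not vanish. Thus the point is not in $\cA(g)$.

Now suppose that \eqref{EqSentence} is true, and let $(\tau,w,v)\in\cA(f)$. There is a point $z$ in the fiber over $w$ with $|\sigma(z)|=e^\tau$. In particular, $e^\tau\le\sigma(r)$. We distinguish three cases.

\emph{Case 1: $2\sum_j\cosh v_j\ge C$.} On the fiber over $v$, the function $\RE S(y)$ takes every real value of absolute value at most $2\sum_j\cosh v_j$. Choose $y$ with $\RE S(y)=C$. Then $|S(y)|=|2C-S(y)|\neq0$, and solving $g_3=0$ for $t$ gives $|t|=|\sigma(z)|=e^\tau$. So $(\tau,w,v)\in\cA(g_3)$.

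\emph{Case 2: $2e^{2\tau}\le\sigma(r)^2$.} On the connected fiber over $w$, the function $|\sigma|$ takes the values $e^\tau$ and $\sigma(r)$. Hence it also takes the value $\sqrt2\,e^\tau$, and $(\tau,w,v)\in\cA(g_2)$.

\emph{Case 3: neither inequality holds.} Then $v_j^2\le2\cosh v_j-2<1/9$ for all $j$. By Lemma~\ref{LemP}(b), the function $|p|$ takes a value at most $\sigma(r)^2/2<e^{2\tau}$ on the fiber over $(w,v)$. On the other hand, Lemmas~\ref{LemCenter}(b) and \ref{LemP}(a) give
\[
M_p(w,v)\ge M_p(w,0)=\sigma(r)^2\ge e^{2\tau}.
\]
By connectedness, $|p|=e^{2\tau}$ somewhere on this fiber. So $(\tau,w,v)\in\cA(g_1)$.

This proves the claim, and Proposition~\ref{PropComplete}(b) completes the proof.
\end{proof}

\begin{cor}\label{CorEqual}
Deciding whether two Laurent polynomials have the same amoeba is $\AER$-complete, even for integer polynomials of bounded degree.
\end{cor}

\begin{proof}
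Equality is the conjunction of two inclusions and therefore lies in $\AER$. Moreover, $\cA(f)\subseteq\cA(g)$ holds if and only if $\cA(fg)=\cA(g)$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{LemTiny}}

Let $L_m$ be the system of Example~\ref{ExaChain}. Let $z$ be any point of the torus with $z_0=1$, and put $\eta=\|L_mz\|$ and $x_j=\RE s_j$. Then $z$ is an $\eta$-solution. By Lemma~\ref{LemBlock} and the definition of the linearization, there is an absolute integer constant $C_1$ such that
\[
|x_0-\xi_0|\le C_1\eta,\quad |x_{j+1}-x_j^2|\le C_1\eta,\quad |x_j|\le\tfrac14+C_1\eta,\quad |s_m+s_m'-2x_m|\le C_1\eta .
\]
We claim that
\begin{equation}\label{EqError}
|s_m+s_m'|\le2\xi_m+9C_1\eta .
\end{equation}
If $C_1\eta>1/4$, the right-hand side exceeds $2$ and there is nothing to prove. Otherwise $|x_j|+\xi_j\le3/4$ for all $j$, and hence
\[
|x_{j+1}-\xi_{j+1}|\le|x_j^2-\xi_j^2|+C_1\eta\le\tfrac34|x_j-\xi_j|+C_1\eta .
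\]
By induction $|x_m-\xi_m|\le4C_1\eta$, which gives \eqref{EqError}.

Let $H_m$ be the symmetric integer matrix of the Hermitian form
\[
162\,C_1^2\,\|L_mz\|^2-|s_m+s_m'|^2 .
\]
This form does not change if all unknowns are multiplied by the same element of $\T$, so its minimum on the torus is attained with $z_0=1$. Squaring \eqref{EqError} gives $|s_m+s_m'|^2\le8\xi_m^2+162\,C_1^2\eta^2$, and thus $\lambda(H_m)\ge-8\xi_m^2$. At a solution of $L_mz=0$ the form takes the value $-4\xi_m^2$, so $\lambda(H_m)\le-4\xi_m^2$. \qed

\end{document}
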